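# Exact Decay of the Midband State in 2D, 3D for a Solvable Off-diagonal Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a multichannel nearest-neighbor Hamiltonian with off-diagonal disorder of arbitrary strength $W$ and find the probability law of its $E=0$ state. The logarithm of the intensity is the electrostatic potential of a uniform spanning tree plus a noise term. In 2D we prove that the logarithmic correlation function, measured from the highest peak, grows as $g(r)\simeq\frac{\sqrt2}{3\pi}W(\ln r)^{3/2}$. The decay is therefore faster than any power, and the fractal dimension is $D_2=0$ for every $W>0$. In 3D we prove that the state is extended, with $D_2=3$, for every $W$.

## INTRODUCTION

In a chain with random hoppings the midband wave function is a product of ratios of hoppings. Its logarithm is a sum of independent terms, which gives the decay $\exp(-\alpha\sqrt r)$ [1]. Sublattice symmetry also produces an $E=0$ state on square and cubic lattices, but there the product formula is lost.

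Xiong and Evangelou [2] computed this state numerically. They reported a disorder-dependent dimension $D_2$ and a power law $g(r)\sim\eta\ln r$, with $\eta\propto W$ in both 2D and 3D. Later work predicts different asymptotics in 2D. Motrunich, Damle and Huse [3] combined the Gade–Wegner flow [4] with a strong-disorder analogy to super-rough surfaces [5]. They argued that the state is frozen, with extremes of $\ln|\psi|$ of order $(\ln L)^{3/2}$; see also [6]. Boundaries [7] and vortices [8] can modify this picture. These analyses are numerical or heuristic, and the recent theorems on 2D localization and 3D delocalization [9] concern diagonal disorder. We know of no proof of the $(\ln r)^{3/2}$ law, or of an extended 3D zero mode at strong disorder, for any lattice Hamiltonian with short-range off-diagonal disorder.

In this Letter we prove both for one model, at every disorder strength, and obtain the exact constant in 2D. The model is designed to be solvable. It differs from that of [2] by having several channels on each bond and unitary mixing at the sites, as in orbital and network models [10]. Our theorems do not cover the single-orbital real Hamiltonian itself.

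## THE EXACT LAW OF THE $E=0$ STATE

Take a square or cubic lattice ($d=2,3$) of side $L$, with sublattices $A$ and $B$. The boundary is either open, or periodic with $L$ even. Each bond $e=(a,b)$, with $a\in A$ and $b\in B$, carries $2k$ channels $\nu=(e,j)$, where $j=\pm\frac12,\dots,\pm(k-\frac12)$. Site $x$ carries $n_x=k\deg x$ orbitals. One site $o\in B$ has an additional orbital and an additional channel $\nu_0$, which leads nowhere.

Let $U_x$ be independent Haar-distributed complex isometries from the orbitals at $x$ into the channels ending at $x$. With $\hat c_x$ the vector of annihilation operators at $x$, set
$$H=\sum_{e=(a,b)}\sum_j t_{ej}\,(U_a\hat c_a)^\dagger_{ej}(U_b\hat c_b)_{ej}+\text{H.c.},\qquad \ln t_{ej}=W(j+\theta_e).\tag{1}$$

The offsets are $\theta=\sum_\gamma\vartheta_\gamma\gamma$, with independent $\vartheta_\gamma$ uniform on $[-\frac12,\frac12]$. Here $\gamma$ runs over the plaquettes and, in the periodic case, one straight loop in each direction. Each loop is regarded as a vector on the bonds with alternating entries $\pm1$. On every bond, a window of width $W$ inside the range of $\ln t$ thus holds one uniformly distributed hopping, as in [2]. Independent offsets are treated at the end.

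The number $k$ is only a cutoff. A channel has transmission $\cosh^{-2}(\ln t)$, so the mean bond conductance converges exponentially fast in $k$ to the finite value $2/W$.

We use the following notation.

- $|\psi_b|$ is the norm of the normalized $E=0$ state over the orbitals of $b\in B$.
- $(\nabla v)_e=v_a-v_b$ and $\Delta=\nabla^T\nabla$. The orthogonal projection on gradients is $\Pi$.
- $R(x,y)$ is the effective resistance for unit resistors. Its maximum $R_{\max}$ is $O(\ln L)$ in 2D and $O(1)$ in 3D.
- For a spanning tree $\tau$ rooted at $o$, put $\omega_e=+1$ if $a$ is the parent of $b$, $\omega_e=-1$ if $b$ is the parent of $a$, and $\omega_e=0$ if $e\notin\tau$.

Constants $C,c>0$ may depend on $W$.

**Theorem 1.** *Almost surely $H$ has exactly one $E=0$ state. Let $\Gamma_b$ be Gamma variables of shape $n_b+1$, independent of each other and of $H$. For $k\ge\ln L$, the field $\ln(|\psi_b|^2/\Gamma_b)$, taken modulo constants, is within total variation distance $CL^de^{-ck}$ of the field $v_b$ defined by*
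$$\nabla v=\Pi(W\omega+\xi),\qquad v_o=0.\tag{2}$$
*Here $\tau$ is a uniform spanning tree. Given $\tau$, the $\xi_e$ are independent, with even densities bounded by $Ce^{-c\xi^2}$.*

*Proof. Step 1: the amplitudes.* Put $\phi_\nu=(U_b\psi_b)_\nu$. At each $b$ the vector $(\phi_\nu)$ lies in the range of $U_b$. At each $a$, the equation $H\psi=0$ makes $(t_\nu\phi_\nu)$ orthogonal to the range of $U_a$. Each condition specifies a uniformly random subspace of codimension $n_x$, which we realize as the kernel of $n_x$ independent complex Gaussian rows.

Thus $X\phi=0$, where a row at $x$ has variances $\kappa_{x\nu}$ on the adjacent channels, equal to $t_\nu^2$ for $x\in A$ and to $1$ for $x\in B$. Deleting column $\nu_0$ leaves a square matrix $X'$. It is almost surely invertible, since rows can be matched to columns by giving each site $k$ channels of every adjacent bond. This proves uniqueness.

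Normalize by $\phi_{\nu_0}=1$ and set
$$e^{u_\nu}=|\phi_\nu|^2,\qquad S_x=\sum_\nu\kappa_{x\nu}e^{u_\nu},\qquad \pi_x(\nu)=\kappa_{x\nu}e^{u_\nu}/S_x .$$
Then $S_b\propto|\psi_b|^2$.

By the Kac–Rice formula [11], the density of $\phi$ is the density of $X\phi$ at zero times $\mathbb E(|\det X'|^2\mid X\phi=0)$. Under this conditioning the rows $(X_{i\nu}\phi_\nu)$ are independent, with covariance $S_x\pi_x(\nu)[\delta_{\nu\nu'}-\pi_x(\nu')]$. The factors $S_x$ cancel against the density at zero, and the factors $|\phi_\nu|^2$ are the Jacobian of the passage to $u$. Expanding one of the two determinants gives the density of $u$:
$$\prod_xn_x!\ \sum_M\ \prod_{\nu\ne\nu_0}\pi_{M(\nu)}(\nu)\ \det\big[\delta_{\nu\nu'}-\pi_{M(\nu)}(\nu')\big]_{\nu,\nu'\ne\nu_0}.\tag{3}$$
Here $M$ assigns each channel $\nu\neq\nu_0$ to one of its ends, and site $x$ receives $n_x$ channels.

By Sylvester's identity the determinant equals $\det(1-Q)$, where
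$$Q_{xy}=\sum_{\nu:\,M(\nu)=y}\pi_x(\nu).$$
The rows of $Q$ sum to one, except for a deficit $\pi_o(\nu_0)$ at $o$. The directed matrix-tree theorem therefore writes the determinant as $\pi_o(\nu_0)$ times a sum over spanning trees. In this sum every $x\ne o$ selects, with weight $\pi_x(\nu)$, a channel that $M$ assigns to its parent. A related tree expansion is used for the random assignment problem in [12].

Now put $v_x=\ln(S_x/\Gamma_x)$ at all sites, with independent $\Gamma_x$ of shape $n_x+1$. This multiplies (3) by
$$\prod_x\frac{(S_xe^{-v_x})^{n_x+1}}{n_x!}\exp(-S_xe^{-v_x}).$$
Each term of (3) contains $n_x+1$ factors $\pi_x$, so all powers of $S_x$ cancel. The result is invariant under a common shift of $u$ and $v$. We may therefore fix $v_o=0$ instead of $u_{\nu_0}=0$ and integrate each $u_\nu$ separately.

Channel $\nu_0$ gives $1$. For the other channels put
$$q_\nu=(1+e^{2Wj-s_e})^{-1},\qquad s_e=(\nabla v)_e-2W\theta_e .$$
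A selected channel gives $q_\nu(1-q_\nu)$. An unselected one gives $q_\nu$ if it is assigned to $b$, and $1-q_\nu$ if it is assigned to $a$.

*Step 2: the sum over channels.* Let $k+J_e$ be the number of channels of $e$ assigned to $b$. The constraint on $M$ says that $J$ lies in the lattice $\mathcal Z_0$ of integer points of
$$\mathcal Z=\ker\Pi=\Big\{\zeta:\ \sum_{e\ni x}\zeta_e=0\text{ for all }x\Big\}.$$

Let $k+N_k(s)$ count the successes in independent trials with probabilities $(1+e^{2Wj-s})^{-1}$, $|j|<k$. Summing over channels at fixed $\tau$ and $J$ gives bond $e$ the weight
$$\mathbb P(N_k(s_e)=J_e),\qquad \partial_s\mathbb P(N_k(s_e)\ge J_e),\qquad \partial_s\mathbb P(N_k(s_e)\ge J_e+1),\tag{4}$$
for $\omega_e=0,-1,+1$ respectively.

As $k\to\infty$, $N_k$ converges to a variable $N$. Jacobi's triple product gives $\mathbb P(N(s)=n)\propto e^{ns-Wn^2}$. In particular, $N(s+2W)$ has the law of $N(s)+1$, and $N(-s)$ has the law of $-N(s)$. Define
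$$P_0(s)=\mathbb P(N(s)=0),\qquad P_1(s)=\partial_s\mathbb P(N(s+W)\ge1).$$
Both functions are even and bounded by $Ce^{-cs^2}$. Their integrals are $2W$ and $1$. For $k=\infty$ the three weights (4) become
$$P_{|\omega_e|}(\xi_e),\qquad \xi=\nabla v-2W(J+\theta)-W\omega.\tag{5}$$

*Step 3: the average over hoppings.* The integer vectors $\gamma$ span $\mathcal Z$, so $\theta$ is uniform on $\mathcal Z/\mathcal Z_0$. Summing over $J$ and averaging over $\theta$ is thus integration over $\zeta=J+\theta\in\mathcal Z$, with a cell of $\mathcal Z_0$ given unit volume.

The map $(v,\zeta)\mapsto\nabla v-\zeta$ is a linear bijection onto all bond vectors. Its Jacobian is the index of the image of the integer points. The map $\nabla^T$ identifies the quotient with the cokernel of $\Delta_o$, the Laplacian with row and column $o$ removed. The index is therefore $\det\Delta_o$, the number $\mathcal T$ of spanning trees [13].

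Since $\dim\mathcal Z$ is the number of bonds outside $\tau$, the weight becomes
$$\frac1{\mathcal T}\prod_{e\in\tau}P_1(\xi_e)\,d\xi_e\prod_{e\notin\tau}\frac{P_0(\xi_e)}{2W}\,d\xi_e .\tag{6}$$
This is the stated probability law, and applying $\Pi$ to (5) gives (2).

*Step 4: the cutoff.* Suppose $|s_e|\le Wk$. Then the omitted channels satisfy $\sum_{|j|>k}\min(q_\nu,1-q_\nu)\le Ce^{-Wk}$, so (4) and (5) differ by at most $Ce^{-Wk}$.

Under (6), the weight (5) is below $e^{-Wk/2}$ with probability at most $Ce^{-Wk/4}$, because $\sqrt{P_0}$ and $\sqrt{P_1}$ are integrable. Also $\mathbb P(|s_e|>Wk)\le Ce^{-ck^2/\ln L}$, by (2) and Lemma 1 below, which concerns only spanning trees.

Hence, outside a set of probability $CL^de^{-ck}$, the finite-$k$ density is at least $1-CL^de^{-ck}$ times the limiting one. The total variation bound follows. ∎

From now on $k\ge C_0\ln L$, with $C_0=C_0(W)$ large. "With high probability" means with probability tending to one as $L\to\infty$. The variables $\Gamma_b/n_b$ then all lie in $[\frac12,2]$ with high probability, so we may take
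$$\ln|\psi_b|^2=v_b+\text{const}+O(1).\tag{7}$$

## THE FRACTAL DIMENSION OF THE $E=0$ STATE

We first consider the inverse participation ratio $p=\sum_b|\psi_b|^4\sim L^{-D_2}$.

**Theorem 2.** *Let $W>0$. In 3D, with either boundary condition, $L^3p$ is bounded below and bounded in probability, so $D_2=3$. In periodic 2D, $\ln p/\ln L\to0$ in probability, so $D_2=0$.*

Define $h$ by $\nabla h=\Pi\omega$ and $h_o=0$. Put $\tilde h=h-\mathbb Eh$ and $\Omega(\lambda)=\langle\lambda,\omega-\mathbb E\omega\rangle$. For a function $f$ on the sites,
$$\langle\nabla f,\omega\rangle=\sum_{e\in\tau}F_e-2\sum_{x\ne o}f_x,\qquad F_e=f_a+f_b .\tag{8}$$
Thus $\Omega(\nabla f)$ does not depend on the root.

On the 2D torus let $\mathcal G$ be the inverse of $\Delta$ on functions of mean zero. We use the standard estimates
$$\mathcal G(x)=\frac1{2\pi}\ln\frac L{1+|x|}+O(1),\qquad |\nabla^i\mathcal G(x)|\le \frac{C}{(1+|x|)^{i}}\quad(i=1,2).\tag{9}$$

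**Lemma 1.** *We have $\mathbb E\omega=-\nabla R(\cdot,o)$ and*
$$\ln\mathbb Ee^{\Omega(\lambda)}\le2(1+R_{\max})\|\lambda\|^2.$$
*On the 2D torus, $\operatorname{Var}(h_x-h_y)=\frac12R(x,y)^2+O(1)$.*

*Proof.* Set $\lambda_{ba}=-\lambda_{ab}=\lambda_e$. For neighbors let $K^\lambda_{xy}=e^{\lambda_{xy}}$, and let $D_x=\sum_yK^\lambda_{xy}$. With all matrices restricted to $x\neq o$, the matrix-tree theorem gives
$$\mathbb Ee^{\langle\lambda,\omega\rangle}=\det(D-K^\lambda)/\det\Delta_o .$$
Expand $-\ln\det(1-D^{-1}K^\lambda)$ in closed walks and pair each walk with its reverse. Since $\cosh\ge1$, the series with $K^0$ in place of $K^\lambda$, and the same $D$, converges and is no larger. The two series are equal when $\lambda$ is a gradient.

Hence $D-K^0=\Delta_o+V$ is positive definite, where $V_x=\sum_y(e^{\lambda_{xy}}-1)$. With $G=\Delta_o^{-1}$,
$$\ln\mathbb Ee^{\langle\lambda,\omega\rangle}\le\ln\det(1+GV)\le\sum_xR(x,o)V_x .$$
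All three expressions vanish at $\lambda=0$, so their linear terms agree. This gives the mean.

For $|\lambda_e|\le1$ the exponential bound follows from $e^t-1-t\le t^2$. Bonds with $|\lambda_e|>1$ contribute at most $2\lambda_e^2$ to $\Omega$ deterministically.

For the variance choose $o=y$ and $f=G(\cdot,x)$, and write $R=R(x,y)$. The second derivative of $\ln\det(1+GV)$ along $\lambda=t\nabla f$ at $t=0$ is
$$\sum_zR(z,y)\,[2f\Delta f-\Delta(f^2)](z)-R^2=R^2-\frac2{L^2}\sum_zf_z^2 .$$
Here we used $\Delta R(\cdot,y)=2L^{-2}-2\delta_y$. Finally $f_z=R/2+\mathcal G(z-x)-\mathcal G(z-y)$, so the average of $f^2$ is $R^2/4+O(1)$. ∎

*Proof of Theorem 2 in 3D.* We have $v_x=\langle\nabla G(\cdot,x),W\omega+\xi\rangle$ and $\|\nabla G(\cdot,x)\|^2=R(x,o)\le C$. Lemma 1 and the Gaussian tails of $\xi$ give
$$\mathbb Ee^{tv_x}\le e^{C(1+t^2)}\qquad(t\in\mathbb R).\tag{10}$$
By (7) and the Cauchy–Schwarz inequality,
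$$|B|^{-1}\le p\le C|B|^{-4}\Big(\sum_be^{2v_b}\Big)\Big(\sum_be^{-v_b}\Big)^2 .$$
Both sums have mean $O(|B|)$, which proves the claim. ∎

We turn to the 2D torus and write $\ell=\ln L$. The noise in (2) is subgaussian with variance $O(\ell)$ at each site, and $\mathbb Eh=O(\ell)$. With high probability, therefore,
$$\ln|\psi_b|^2=W\tilde h_b+\text{const}+O(\ell)\qquad\text{for all }b.\tag{11}$$
Lemma 1 also shows that any polynomially large family of vectors satisfies, with probability at least $1-L^{-2}$,
$$|\Omega(\lambda)|\le C\ell\,\|\lambda\|\qquad\text{for all its members.}\tag{12}$$

For $x\in B$ and $2\le r\le L/4$, let $\mu_{x,r}$ be uniform on the $B$ sites with $r\le|z-x|<2r$. Let $\mu_{x,1}=\delta_x$, and let $\mu_B$ be uniform on $B$. For a neutral charge $q$,
$$\langle q,\tilde h\rangle=\Omega(\nabla\mathcal Gq).$$
We call $\|\nabla\mathcal Gq\|^2$ the energy of $q$. By (9), $\mu_{x,r}-\mu_B$ has energy $\frac1{2\pi}\ln(L/r)+O(1)$. If $r\le r'$ and $|x-y|\le Cr'$, then $\mu_{x,r}-\mu_{y,r'}$ has energy at most $C+C\ln(r'/r)$.

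We split the field into levels, as in the generalized random energy model [14]. Fix a large integer $m$. Put $r_0=1$ and, for $1\le i\le m$,
$$r_i=\tfrac14L^{i/m},\qquad Y_i(x)=\ell^{-3/2}\langle\mu_{x,r_{i-1}}-\mu_{x,r_i},\tilde h\rangle,\qquad\sigma_i^2=\frac{2i-1}{4\pi^2m^2}.$$

**Lemma 2.** *Let $\alpha_i,\alpha_i'$ be bounded, with $\alpha'_i=0$ whenever $r_i>|x-y|$. For fixed $m$, uniformly in $x$ and $y$,*
$$\ln\mathbb E\exp\Big(\ell\sum_i[\alpha_iY_i(x)+\alpha_i'Y_i(y)]\Big)=\frac\ell2\sum_i\sigma_i^2(\alpha_i^2+\alpha_i'^2)+O(\sqrt\ell).$$

*Proof.* By Lemma 1 and (9), the average of $\operatorname{Var}(h_z-h_{z'})$ over $\mu_{x,r}\otimes\mu_{y,r'}$ is
$$\frac1{2\pi^2}\ln^2\max(r,r',|x-y|)+O(\ell).$$
Polarization gives $\operatorname{Var}Y_i=\sigma_i^2/\ell+O(\ell^{-2})$, and all other covariances that occur are $O(\ell^{-2})$. It remains to bound the higher cumulants. We do this by excluding zeros of the Laplace transform with a commutator estimate; compare [15].

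The exponent is $\Omega(\nabla f)$, where $f$ is the sum of a function attached to $x$ and one attached to $y$. By (9), their gradients are at most $C\ell^{-1/2}/(1+|z-x|)$ and $C\ell^{-1/2}/(1+|z-y|)$. In particular $\|\nabla f\|\le C$.

Let $\rho_e=1+\operatorname{dist}(e,\{x,y\})$ and $d_{ee'}=1+|e-e'|$. Summing each gradient along a radial and then a circular path gives
$$|F_e-F_{e'}|\le C\ell^{-1/2}\ln\Big(1+\frac{d_{ee'}}{\min(\rho_e,\rho_{e'})}\Big).$$
Take complex $w$ with $\epsilon=C|w|\ell^{-1/2}\le\frac12$. We have $|\Pi_{ee'}|\le Cd_{ee'}^{-2}$ and $(1+t)^\epsilon-1\le2\epsilon\sqrt t$. The entries of $\Pi-e^{-wF}\Pi e^{wF}$ are therefore bounded by
$$C\epsilon\,d_{ee'}^{-3/2}\big(\rho_e^{-1/2}+\rho_{e'}^{-1/2}\big).$$
For $s=1$ and $s=\frac32$ we have $\sum_{e'}d_{ee'}^{-3/2}\rho_{e'}^{-s}\le C\rho_e^{1/2-s}$. The Schur test with weight $1/\rho$ bounds the operator norm by $C\epsilon$, which is below one for $|w|\le c\sqrt\ell$.

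By (8) and the matrix-tree theorem, a zero of $\mathbb Ee^{w\Omega(\nabla f)}$ would give a nonzero gradient $\lambda$ with $\Pi e^{wF}\lambda=0$. Such a vector is fixed by $\Pi-e^{-wF}\Pi e^{wF}$, which is impossible in this disc.

Thus $\Lambda(w)=\ln\mathbb Ee^{w\Omega(\nabla f)}$ is analytic for $|w|\le c\sqrt\ell$. Lemma 1 gives $\operatorname{Re}\Lambda(w)\le C\ell|w|^2$. Carathéodory's inequality then bounds the $n$th Taylor coefficient by $C\ell(c\sqrt\ell)^{2-n}$. Hence $\Lambda(1)=\frac12\Lambda''(0)+O(\sqrt\ell)$. ∎

Define
$$\beta_i=\frac2{\sigma_i\sqrt m},\qquad y_i=\beta_i\sigma_i^2=\frac{\sqrt{2i-1}}{\pi m^{3/2}},\qquad Z_j=\sum_{i\ge j}\beta_i(Y_i-y_i),$$
so that $\beta_iy_i=4/m$. Put $1/\beta_0=0$ and $c_j=1/\beta_j-1/\beta_{j-1}$. Then $c_j\ge c/m$ and $\sum_jc_j\le C$. With $Z_{m+1}=0$, summation by parts gives
$$\sum_{i<j}(Y_i-y_i)=\sum_{i<j}c_iZ_i-\frac{Z_j}{\beta_{j-1}},\qquad 1\le j\le m+1.\tag{13}$$

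Call $x$ a *peak* if $|\psi_x|^2\ge L^{-2}\max_b|\psi_b|^2$. Below, constants multiplying powers of $m$ do not depend on $m$.

**Lemma 3.** *With high probability every peak satisfies $\sum_jc_j|Z_j(x)|\le Cm^{-1/2}$. Consequently, for each peak, every run of $\lceil m^{3/4}\rceil$ consecutive levels contains a $j$ with $|Z_j(x)|\le Cm^{-1/4}$.*

*Proof.* Lemma 2 gives, for fixed real $t$,
$$\mathbb P(Z_j(x)\ge t)\le L^{-t-2(m-j+1)/m+o(1)}.\tag{14}$$
Apply this on a net of mesh comparable to $r_{j-1}$, using all of $B$ when $j=1$. The net has $O(L^{2(m-j+1)/m})$ points. Moving to the nearest net point changes the charges by bounded energy, and hence changes $Z_j$ by $o(1)$, by (12). So $\max_{x,j}Z_j(x)\le o(1)$ with high probability.

By (11), (12) and (13) with $j=m+1$, it now suffices to show that, with high probability,
$$\max_x\ \ell^{-3/2}\langle\delta_x-\mu_B,\tilde h\rangle\ge\sum_{i\le m}y_i-Cm^{-1/2}.\tag{15}$$

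We first work in one square $\mathcal Q$ of side $r_{m-2}$. Put $\bar\beta=\sum_i\beta_i$ and $\delta=\min(m^{-2},1/(8m\bar\beta))$. Let $\mathcal A_x$ be the event that $|Y_i(x)-y_i|\le\delta$ for all $i\le m-2$. By Lemma 2, its probability tends to one under the tilt $\exp(\ell\sum_{i\le m-2}\beta_iY_i(x))$. Removing the tilt gives
$$\mathbb P(\mathcal A_x)\ge L^{-2(m-2)/m-\bar\beta\delta-o(1)}.$$

For a pair $x,y$, let $j$ be the number of levels $1\le i\le m-2$ with $r_i\le|x-y|$. Apply Chernoff's bound, using all $m-2$ levels at $x$ and these $j$ levels at $y$. Lemma 2 gives
$$\mathbb P(\mathcal A_x\cap\mathcal A_y)\le L^{-2(m-2+j)/m+2\bar\beta\delta+o(1)}.$$
For given $x$ and $j$ there are $O(L^{2(j+1)/m})$ choices of $y\in\mathcal Q$. By the second moment inequality, some $\mathcal A_x$ with $x\in\mathcal Q$ occurs with probability at least $L^{-2/m-4\bar\beta\delta-o(1)}\ge2L^{-3/m}$.

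To combine many squares we localize this event. Let
$$f^x=\big(\mathcal G(\cdot-x)-\ell/(\pi m)\big)_+ ,$$
which is supported within distance $Cr_{m-2}$ of $x$. It satisfies $\Delta f^x\le\delta_x$, so $\|\Delta f^x\|_1\le2$ and $\|\nabla f^x\|^2\le f^x(x)$. For $q=\delta_x-\mu_B$ this gives
$$\|\nabla(\mathcal Gq-f^x)\|^2=\langle q,\mathcal Gq\rangle-2\langle q,f^x\rangle+\|\nabla f^x\|^2\le\frac\ell{\pi m}+C.\tag{16}$$
By (12), both $\ell^{-3/2}\Omega(\nabla f^x)$ and $\sum_{i\le m-2}Y_i(x)$ are then within $Cm^{-1/2}$ of $\ell^{-3/2}\langle q,\tilde h\rangle$, outside an event of probability $L^{-2}$. Hence the event
$$\max_{x\in\mathcal Q}\ \ell^{-3/2}\Omega(\nabla f^x)\ge\sum_{i\le m}y_i-Cm^{-1/2}\tag{17}$$
has probability at least $L^{-3/m}$.

By (8), the event (17) is increasing in $\tau$ and depends only on bonds near $\mathcal Q$. For a uniform spanning tree, decreasing events that depend on disjoint sets of bonds are negatively correlated [16]. Choose $cL^{4/m}$ well-separated squares. The probability that (17) fails in all of them is at most $\exp(-cL^{1/m})$. This proves (15). ∎

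*Proof of Theorem 2 in 2D.* By Lemma 3, every peak has $Z_j\ge-Cm^{-1/4}$ for some $j\le\lceil m^{3/4}\rceil$. By (14) and Markov's inequality, there are at most $L^{Cm^{-1/4}}$ such sites with high probability. The sites that are not peaks carry total weight at most $\max|\psi|^2$. Normalization now gives
$$p\ge\max|\psi|^4\ge L^{-Cm^{-1/4}}.$$
Let $m\to\infty$. ∎

## TYPICAL DECAY OF THE $E=0$ STATE

We finally study the correlation function of [2], averaged over an annulus within a single sample. With $x_*$ the site of largest amplitude, put
$$g(r)=\sum_b\mu_{x_*,r}(b)\,\ln\frac{|\psi_{x_*}|}{|\psi_b|}.$$
Let $\bar g$ be the same average taken over all of $B$.

**Theorem 3.** *Let $W>0$.*

*(a) In periodic 2D, in probability,*
$$\sup_{2\le r\le L/4}\Big|g(r)-\frac{\sqrt2}{3\pi}W(\ln r)^{3/2}\Big|=o\big((\ln L)^{3/2}\big).$$

*(b) In 2D with open boundaries, with high probability,*
$$\frac{\sqrt2}{3\pi}W-o(1)\le\frac{\bar g}{(\ln L)^{3/2}}\le C .$$

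*(c) In 3D, with either boundary condition and with high probability,*
$$\max_b\ln\frac{|\psi_{x_*}|}{|\psi_b|}\le C\sqrt{\ln L}.$$

Part (a) gives the exact leading behavior at every scale $r=L^s$ with $0<s<1$. Parts (b) and (c) show that a power law across the sample would need $\eta=\infty$ in 2D and $\eta=0$ in 3D.

*Proof.* (a) Given $r$, Lemma 3 provides a level $j$ with
$$|Z_j(x_*)|\le Cm^{-1/4},\qquad|\ln(r/r_{j-1})|\le Cm^{-1/4}\ell .$$
By (13) and Lemma 3,
$$\sum_{i<j}Y_i(x_*)=\sum_{i<j}y_i+O(m^{-1/4})=\frac{2\sqrt2}{3\pi}\Big(\frac{\ln r}\ell\Big)^{3/2}+O(m^{-1/4}).$$
The left side equals $\ell^{-3/2}\langle\delta_{x_*}-\mu_{x_*,r_{j-1}},\tilde h\rangle$. Apply (12) to the polynomially many pairs of concentric annuli. It shows that replacing $r_{j-1}$ by $r$ changes the left side by $O(m^{-1/8})$. Multiply by $\frac12W\ell^{3/2}$, use (11), and let $m\to\infty$.

(b) Equations (11) and (12) hold for open boundaries too, and they give the upper bound.

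For the lower bound, embed the sample in a torus of side $2L$ and place the squares $\mathcal Q$ in the central half of the sample. The uniform spanning tree of a connected subgraph stochastically dominates the restriction of that of the whole graph [16]. So some event (17) still occurs with high probability.

On either graph $|\mathbb E\langle\nabla f^x,\omega\rangle|\le\|\Delta f^x\|_1R_{\max}=O(\ell)$, so the change of centering is negligible. For central $x$, the charge $\delta_x-\mu_B$ has energy $\ell/2\pi+O(1)$ in the open sample as well. Hence (16) holds there, and (15) follows. Let $m\to\infty$.

(c) This follows from (7), (10) and a union bound. ∎

**Independent bonds.** The 2D results do not depend on the plaquette correlations. Replace the plaquette part of $\theta$ by independent $\theta_e$ with a common even density. Assume that the density is $O(e^{-|t|^{9/10}})$ and that its Fourier transform is supported inside $(-\pi/2,\pi/2)$. Such densities exist [17]. Take $k\to\infty$ before $L\to\infty$.

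Average (5) over the $\theta_e$ and apply Poisson summation in $J$. A contributing frequency pairs with each plaquette vector to give a multiple of $2\pi$. Its four entries there are smaller than $\pi/2$ in modulus, so this multiple is zero. On the torus, the average over the loop offsets removes the remaining nonzero frequencies. The sum over $J$ thus again equals the integral over $\mathcal Z$.

Equation (6) follows, with an independent copy of $2W\theta_e$ added to $\xi_e$. The finite-$k$ weights converge pointwise to this probability density, so they converge in total variation.

With high probability all $|\xi_e|\le\ell^{6/5}$. For the truncated variables, $|t|\le\ell^{-1/5}$ implies $|t\xi_e|\le|\xi_e|^{5/6}$, and hence $\mathbb Ee^{t\xi_e}\le e^{Ct^2}$. Since $|\nabla G(\cdot,x)|\le1$, Chernoff's bound gives (11) with error $O(\ell^{6/5})$. Only $o(\ell^{3/2})$ was needed, so all 2D statements of Theorems 2 and 3 remain valid.

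## DISCUSSION

We have reduced the $E=0$ state of the Hamiltonian (1) to a uniform spanning tree, at every disorder strength. In 2D the state is frozen and falls from its maximum as $\exp[-\frac{\sqrt2}{3\pi}W(\ln r)^{3/2}]$ to leading order. This establishes, for this model, the behavior predicted in [3,6]. In 3D the state is extended however small the bond conductance.

A power law with exponent proportional to $W$ does survive in 2D if distance is measured from the extra orbital instead of the maximum. Lemma 1 gives $\mathbb Ev_x=-WR(x,o)$, so on the torus the geometric mean amplitude falls as $r^{-W/2\pi}$.

Measured from the maximum, the leading term in Theorem 3 has slope $W\sqrt{\ln r}/(\sqrt2\,\pi)$ against $\ln r$. This slope is linear in $W$ and drifts very slowly, which suggests why the 2D data of [2] resemble a power law. That comparison is heuristic, and proving the same asymptotics for the single-orbital real model remains open.

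## REFERENCES

[1] L. Fleishman and D. C. Licciardello, J. Phys. C **10**, L125 (1977); M. Inui, S. A. Trugman and E. Abrahams, Phys. Rev. B **49**, 3190 (1994).

[2] S.-J. Xiong and S. N. Evangelou, arXiv:cond-mat/0101135.

[3] O. Motrunich, K. Damle and D. A. Huse, arXiv:cond-mat/0107582.

[4] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); R. Gade, Nucl. Phys. B **398**, 499 (1993).

[5] J. Toner and D. P. DiVincenzo, Phys. Rev. B **41**, 632 (1990).

[6] C. Mudry, S. Ryu and A. Furusaki, arXiv:cond-mat/0207723.

[7] P. W. Brouwer, E. Racine, A. Furusaki, Y. Hatsugai, Y. Morita and C. Mudry, arXiv:cond-mat/0201580.

[8] E. J. König, P. M. Ostrovsky, I. V. Protopopov and A. D. Mirlin, arXiv:1201.6288.

[9] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder* and *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprints (2026), github.com/openai/math.

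[10] F. Wegner, Phys. Rev. B **19**, 783 (1979); M. Bocquet and J. T. Chalker, Phys. Rev. B **67**, 054204 (2003).

[11] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.

[12] G. Mordant, arXiv:2608.05123.

[13] R. Bacher, P. de la Harpe and T. Nagnibeda, Bull. Soc. Math. France **125**, 167 (1997).

[14] B. Derrida, J. Physique Lett. **46**, L401 (1985); N. Kistler, in Lecture Notes in Math. **2143** (Springer, 2015).

[15] R. Coifman, R. Rochberg and G. Weiss, Ann. Math. **103**, 611 (1976); J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, J. Combin. Theory A **141**, 147 (2016).

[16] T. Feder and M. Mihail, Proc. 24th ACM STOC, 26 (1992); R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Chs. 4 and 10.

[17] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
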